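# Asymptotic Shannon Capacity and Optimal Relaying in MIMO Multi-Hop Networks with Noisy Distributed Relays

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multi-antenna source communicates with a multi-antenna destination through successive levels of noisy, non-cooperating relays. All links undergo fast Rayleigh fading. The destination knows all channels, and each relay may know its own incoming channel and apply any block code. The Shannon capacity per antenna is determined as the number of antennas at all levels grows large, for every number of hops, all signal-to-noise ratios and all antenna ratios. It is given by a scalar recursion and lies strictly below the cut-set bound as soon as there are two hops. Gaussian compress-and-forward with one duty cycle per hop is shown to be asymptotically optimal among all relaying strategies. With $N$ identical square hops, the gap to the cut-set bound tends to $\ln N$ nats per antenna at high SNR. At a fixed SNR $P$, the capacity per antenna of a long network behaves as $\kappa P/N$ nats, with $\kappa\approx0.406$.

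## I. Introduction

A level of many small relays can carry as many spatial streams as one large antenna array. No single relay sees enough of the signal to decode it, however, so receiver noise tends to be forwarded along with the message. The basic question about such networks is how much rate this must cost when the relays are free to use any code.

Random matrix theory answers the question for linear relays. Building on [2], the large-system rate of multi-hop amplify-and-forward was found in [3]. Fawaz, Zarifi, Debbah and Gesbert [1] obtained the mutual information and the optimal precoding directions for correlated channels and noise-free linear relays. They listed relay noise, and the splitting of a level into small relays, among the problems left open.

For unrestricted relays, quantize-map-and-forward [4] and noisy network coding [5] reach the cut-set bound up to a gap linear in the number of nodes. For the fast-fading network with $N$ hops and $k$ single-antenna relays per level, Kolte, Özgür and El Gamal [6] reduced the gap to $k\ln N+k$. If every relay knows every channel, computation alignment gives a gap independent of $N$ but of order $k^3$ [7]. Extending the one-stage analysis of [8], Hong, Marić and Hui [9] optimized the quantization level by level and obtained a recursive achievable rate. On the converse side, compression has been analyzed under the assumption that relays do not know the codebook [10], [11]. Without that assumption, improvements on the cut-set bound are known for small networks, such as the primitive relay and diamond channels [12], [13]. We know of no converse that matches an achievable rate in the multi-hop fading network.

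In this paper we prove such a converse, and so obtain the exact asymptotic capacity per antenna. It covers the model of [6], and it remains valid when relays know all codebooks, their own incoming channels and all channels of earlier hops. The capacity is given by a recursion of the type found in [9], with a duty cycle added at each hop. The achievability part applies known coding theorems. The converse is the main contribution.

The converse replaces a whole level of relays by an additive Gaussian noise observation of the previous level. This observation reveals at least as much about the message, and no more about the accumulated noise. The argument borrows the conditional central limit approach of Reeves and Pfister [14], adaptive interpolation [15], perturbation by weak side information [16], the single-crossing property of the MMSE [17], and the Wasserstein continuity of entropy [18]. The difficulty here is that the transmitted block has an arbitrary law, and its length may be arbitrarily large compared with the number of antennas.

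Section II describes the model. Section III gives the capacity and Section IV the optimal strategy. Sections V and VI treat special cases, and Section VII concludes. The two main theorems are proved in the appendices.

## II. System Model

*Notation:* Information is measured in nats. $\mathcal H$ denotes Shannon or differential entropy, $I$ mutual information and $D$ relative entropy. A *standard* noise has i.i.d. $\mathcal{CN}(0,1)$ entries. $\|\cdot\|$ is the Euclidean or Frobenius norm, and $x^+,x^-$ are the positive and negative parts of $x$. We write $u(\theta)=-\ln(1-\theta)$.

### A. Multi-hop MIMO relay network

Level $i\in\{0,\dots,N\}$ has $k_i$ antennas. Level $0$ is the source and level $N$ the destination. Every other level consists of $k_i/d$ separate relays with $d$ antennas each. At time $t=1,\dots,n$, hop $i$ is
$$y_i(t)=H_i(t)x_{i-1}(t)+z_i(t),\qquad i=1,\dots,N.\tag{1}$$
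The entries of $H_i(t)$ are i.i.d. $\mathcal{CN}(0,1/k_{i-1})$ and $z_i(t)$ is standard. All of them are independent over hops and time. The power constraint is
$$\sum_{t=1}^n\mathrm E\|x_{i-1}(t)\|^2\le nk_{i-1}P_i,\tag{2}$$
so $P_i>0$ is the received SNR of hop $i$, path loss included. We write $X_i,Y_i,H_i$ for whole blocks.

The channel-knowledge assumptions are as follows.

- $\mathbf A_s$: the source knows only the channel statistics.
- $\mathbf A_r$: a relay at level $i$ knows its own $d$ rows of $H_i$, and $H_1,\dots,H_{i-1}$.
- $\mathbf A_d$: the destination knows $H_1,\dots,H_N$.

### B. Capacity

The source encodes a uniform message $M$. Each relay transmits an arbitrary function of its received block, its channel knowledge and its private randomness. The capacity $C_k$ is the supremum of the rates at which $M$ can be decoded with vanishing error probability as $n\to\infty$, the network being fixed. The index $k$ measures the network size.

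## III. Asymptotic Capacity

For $\alpha,\beta>0$, let
$$c(s)=\min_{0<w\le1}\big\{\beta\ln(1+sw)+\alpha(w-1-\ln w)\big\}.\tag{3}$$
This concave function is the classical limit of $k^{-1}\mathrm E\ln\det(\mathbf I+sHH^H)$ for one hop with $\alpha k$ inputs and $\beta k$ outputs [19]. Define also
$$\Psi(P,r)=\max_{0<\tau\le1}\ \tau\,c\Big(\frac P\tau\big(1-e^{-r/(\beta\tau)}\big)\Big).\tag{4}$$
As a function of $r$, it is continuous, strictly increasing, and zero at $r=0$.

**Theorem 1.** *For the system of Section II, assume that*

- *$N$, $d$ and $P_1,\dots,P_N$ are fixed;*
- *$k\to\infty$ and $k_i/k\to\rho_i\in(0,\infty)$ for $i=0,\dots,N$.*

*Let $c_i,\Psi_i$ be the functions (3), (4) for $(\alpha,\beta)=(\rho_{i-1},\rho_i)$. Set $R_N=c_N(P_N)$. For $i=N-1,\dots,1$, let $R_i$ be the unique solution in $(0,R_{i+1})$ of*
$$R_i=\Psi_i(P_i,\;R_{i+1}-R_i).\tag{5}$$
*Then*
$$\lim_{k\to\infty}\frac{C_k}{k}=R_1 .$$

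The proof is given in Appendix B.

The recursion has a direct meaning. The hops after level $i$ can deliver information about that level's transmission at rate $R_{i+1}$. A part $r$ of this rate describes the receiver noise of level $i$, and the remainder describes the signal of level $i-1$. The converse shows that, for any relay code, the remainder is at most $\Psi_i(P_i,r)$.

## IV. Optimal Transmission Strategy at Source and Relays

For $i<N$, let $\tau_i$ attain the maximum in $\Psi_i(P_i,R_{i+1}-R_i)$, and put
$$\theta_i=1-\exp\Big(-\frac{R_{i+1}-R_i}{\rho_i\tau_i}\Big).\tag{6}$$
Set $\tau_N=\theta_N=1$.

**Theorem 2.** *Noisy network coding achieves the rate $kR_1-o(k)$ with the following choices.*

- *Hop $i$ is active during a fraction $\tau_i$ of the time.*
- *When it is active, its inputs are i.i.d. $\mathcal{CN}(0,P_i/\tau_i)$.*
- *Each antenna of relay level $i$ compresses its active samples with an additive Gaussian test channel of variance $(1-\theta_i)/\theta_i$.*

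The proof is given in Appendix C.

This scheme is causal, meets per-antenna power constraints, and uses no channel knowledge at the relays. Theorem 1 therefore also holds under these restrictions, which include the model of [6]. Duty cycling is a familiar device in relaying; see for example [20].

## V. Application to Communication Scenarios

### A. Relay clustering and the cut-set bound

The cut-set bound divided by $k$ tends to $\min_ic_i(P_i)$ (Appendix C). For $i<N$, (5) gives $R_i<R_{i+1}$ and $R_i<c_i(P_i)$. Hence, for $N\ge2$, the capacity falls short of the cut-set bound by a positive fraction at every SNR.

If each level were a single relay knowing its incoming channel, decode-and-forward would attain the cut-set bound. By contrast, $R_1$ does not depend on $d$. Grouping antennas into relays of any fixed size brings no first-order gain.

### B. Identical hops at high SNR

From now until the end of Section VI, let $\rho_i=1$ and $P_i=P$. Then
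$$c(s)=w-1-2\ln w,\qquad s=(1-w)/w^2,\tag{7}$$
so $c(s)=\ln s-1+o(1)$ as $s\to\infty$. For fixed $r>0$ and $P\to\infty$, the function maximized in (4) equals
$$\tau\ln P+\tau\Big[\ln\frac{1-e^{-r/\tau}}\tau-1\Big]+o(1),$$
uniformly in $\tau$. The second term is bounded and continuous. Thus the optimal $\tau$ tends to $1$, and $\Psi(P,r)=\ln P-1+\ln(1-e^{-r})+o(1)$.

If $R_{i+1}=\ln P-1-\ln j+o(1)$, then (5) and monotonicity give $R_{i+1}-R_i\to\ln(1+1/j)$. By induction,
$$R_1=\ln P-1-\ln N+o(1).\tag{8}$$
The logarithmic loss of [6] is therefore unavoidable, with exactly the constant found there.

For comparison, the formula of [1] for noise-free linear relays reduces here to
$$-(N+1)\ln h-N(1-h),\qquad h(1+Ph^N)=1,\tag{9}$$
which is $\ln P-N+o(1)$. At high SNR, optimal noisy relays outperform noise-free linear ones by $N-1-\ln N$ nats per antenna.

### C. Long networks at fixed SNR

Let $\kappa=\max_sc(s)^2/s$, attained at $s_*$. By (7), $\kappa=4w^2(1-w)\approx0.406$, where $w\in(0,1)$ solves $-2\ln w=3(1-w)$.

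Since $1-e^{-x}\le x$, we have $\Psi(P,r)\le\sqrt{\kappa Pr}$. The choice $\tau=\sqrt{Pr/s_*}$ shows that this is asymptotically an equality as $r\to0$. The iterates of (5) decrease to zero, so
$$\frac1{R_i}-\frac1{R_{i+1}}=\frac{R_{i+1}-R_i}{R_iR_{i+1}}\longrightarrow\frac1{\kappa P}\qquad\text{as }N-i\to\infty.$$
Therefore
$$\lim_{N\to\infty}NR_1=\kappa P.\tag{10}$$
Duty cycling is essential here. With $\tau=1$ one has $R_i\le P(R_{i+1}-R_i)$, and the rate decays geometrically in $N$.

## VI. Numerical Results

The table evaluates the formulas at $P=10$, in nats per antenna.

| Hops $N$ | 1 | 2 | 3 |
|---|---|---|---|
| Cut-set bound | 1.89 | 1.89 | 1.89 |
| Noise-free linear relays, (9) | 1.89 | 1.59 | 1.39 |
| Capacity with noisy relays | 1.89 | 1.32 | 1.02 |

At this SNR, neglecting the relay noise predicts rates that no code achieves in a large noisy network.

## VII. Conclusion

We determined the asymptotic Shannon capacity of the fast-fading multi-hop network with noisy distributed relays, and showed that duty-cycled compress-and-forward attains it. The theorem concerns the leading term in the number of antennas, and its proof gives no useful rate of convergence. The proof also uses the independence of the fading over antennas and time. The capacity under correlated fading, or in the long-coherence regime of [1], is not settled here.

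## Appendix A. Tools and Lemmas

### A. Tools

We use the following standard facts.

- **(T1)** Adding $\Gamma$ to the conditioning of $I(U;V|F)$ changes it by at most $I(\Gamma;U,V,F)$. For discrete $\Gamma$, this is at most $\mathcal H(\Gamma)$.
- **(T2)** $I(U;V|F)\le\mathrm E\,D(P_{V|U,F}\|R_F)$ for every reference law $R_F$ depending only on $F$.
- **(T3)** *I-MMSE* [21]. Let vectors $v(t)$ of finite power be observed as $\sqrt{s_t}\,v(t)+w(t)$, with independent standard noise. The derivative of the mutual information in $s_t$ is the MMSE of $v(t)$. The same holds conditionally.
- **(T4)** *Talagrand* [23]. A law at divergence $D$ from a complex Gaussian law with covariance at most $\sigma^2\mathbf I$ can be coupled to it with mean-square distance at most $\sigma^2D$.
- **(T5)** *Donsker–Varadhan.* $\mathrm E_{\tilde P}f\le D(\tilde P\|P)+\ln\mathrm E_Pe^f$.

For a block $X=(x(t))_{t\le n}$ of vectors or matrices with $k$ rows, write
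$$\|X\|_*^2=\frac1{kn}\sum_t\mathrm E\|x(t)\|^2,\qquad\operatorname{mmse}(F)=\|X-\mathrm E[X|F]\|_*^2 .$$
Side information $U$ may be defined on any extension of the probability space.

### B. Lemmas

**Lemma 1.** *For $P,r>0$ there are $A\in\mathbb R$ and $\mu,\lambda>0$ such that $A+\mu P+\lambda r=\Psi(P,r)$ and*
$$c(p\theta)\le A+\mu p+\lambda\beta u(\theta)\qquad(p\ge0,\ 0\le\theta\le1).\tag{11}$$

**Lemma 2.** *Let $\Pi=\sqrt\sigma X+w$, with $w$ standard and independent of $(X,F)$. For every $U$,*
$$\|\mathrm E[X|F,U]-\mathrm E[X|F]\|_*^2\le\operatorname{mmse}(F)-\operatorname{mmse}(F,\Pi)+\frac{I(X;U|F)}{\sigma kn}.$$

**Lemma 3** (cf. [18]). *Let $U,U'\in\mathbb C^m$ have finite power, and let $w$ be standard and independent of $(U,U',F)$. Then*
$$\big|\mathcal H(U+\sqrt\delta w|F)-\mathcal H(U'+\sqrt\delta w|F)\big|\le2\sqrt{m\,\mathrm E\|U-U'\|^2/\delta}.$$

The last lemma is a conditional central limit theorem in the spirit of [14], [24]. It is uniform in the blocklength and tolerates weak dependence between signal and channel.

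**Lemma 4.** *Fix $B$, $d$ and $\delta\in(0,1]$. For $t\le n$, let $S(t)$ be a random $k\times q$ matrix with $q\le2$ and $\|S(t)\|^2\le Bk$. Let $h(t)$ be $d\times k$ with i.i.d. $\mathcal{CN}(0,1/k)$ entries. Let $z(t)$ have $d$ i.i.d. rows $\mathcal{CN}(0,\Xi)$, where $\delta\mathbf I\le\Xi\le\mathbf I$. The matrices $h(t),z(t)$ are mutually independent. Put $y(t)=h(t)S(t)+z(t)$.*

*Let $\Sigma_t$ be functions of a random element $F$, with $0\le\Sigma_t\le B\mathbf I$. Assume that*

1. *$I(h,z;S,F)\le\eta n$;*
2. *$\sum_t\mathrm E\|S(t)^HS(t)/k-\Sigma_t\|\le\eta n$;*
3. *$\|\mathrm E[S|F,U]\|_*^2\le\eta$ whenever $I(S;U|F)\le n/\eta$.*

*Then*
$$\mathrm E\,D\Big(P_{y|F,h}\,\Big\|\,\bigotimes_t\mathcal{CN}(0,\Sigma_t+\Xi)^{\otimes d}\Big)\le\omega(\eta)\,n,$$
*where $\omega$ depends only on $B,d,\delta$, and $\omega(\eta)\to0$ as $\eta\to0$.*

### C. Proofs of Lemmas

**Proof of Lemma 1.** Let $f(p,r')=c(p(1-e^{-r'/\beta}))$. Let $\hat f(P,r)$ be the maximum of $\mathrm Ef$ over laws on $[0,\infty)^2$ with means at most $(P,r)$. The maximum exists because these laws form a weakly compact set and $0\le f\le\beta\ln(1+p)$.

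The function $\hat f$ is concave, dominates $f$, and is strictly increasing in each variable on $(0,\infty)^2$. A supporting plane at $(P,r)$ therefore has slopes $\mu,\lambda>0$ and satisfies (11). An optimal law has means exactly $(P,r)$ and is supported on the maximizers of $f-\mu p-\lambda r'$. To conclude that $\hat f=\Psi$, it suffices to show that there is at most one maximizer besides the origin.

Such a maximizer is off the axes. Put $\theta=1-e^{-r'/\beta}$ and $s=p\theta$. Minimizing $\mu p+\lambda\beta u(\theta)$ for fixed $s$ gives $s=(\lambda\beta/\mu)\theta^2/(1-\theta)$. Along this curve, the objective has derivative $c'(s)-\mu/\theta$ in $s$.

Put $v=sc'(s)$. The stationarity condition in (3) gives $s=\alpha v/((\alpha-v)(\beta-v))$, with $0<v<\min(\alpha,\beta)$. Hence
$$\frac{d\ln(\theta c'(s))}{d\ln s}=\frac{1-\theta}{2-\theta}-\frac b{1+b},\qquad b=\frac v{\alpha-v}+\frac v{\beta-v}.$$
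This is strictly decreasing in $s$. So $\theta c'(s)-\mu$ changes sign from positive to negative at most once. ∎

**Proof of Lemma 2.** We may take $w$ independent of $(X,F,U)$. By (T3) and the chain rule,
$$\sigma kn\operatorname{mmse}(F,\Pi)\le I(X;\Pi|F)\le I(X;U|F)+\sigma kn\operatorname{mmse}(F,U).$$
The left side of the lemma equals $\operatorname{mmse}(F)-\operatorname{mmse}(F,U)$. ∎

**Proof of Lemma 3.** Let $U_s=(1-s)U+sU'$. By the gradient formula of [22], the derivative of $\mathcal H(U_s+\sqrt\delta w|F)$ in $s$ is
$$\frac2\delta\operatorname{Re}\mathrm E\,(U'-U)^H\big(U_s-\mathrm E[U_s\,|\,U_s+\sqrt\delta w,F]\big).$$
The estimation error has power at most $\delta m$. Apply the Cauchy–Schwarz inequality and integrate. ∎

**Proof of Lemma 4.** Constants $C$ depend only on $B,d,\delta$, and $\eta$ is small. Let $\mathcal P_t=(F,(h(s),y(s))_{s<t})$. Given all the variables, draw $S'(t)$ from the law of $S(t)$ given $\mathcal P_t$, independently over $t$.

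*Overlaps.* By hypothesis 1 and (T5), $\mathrm E\|y\|^2\le Cn$. Then (T2), with the law of $(h,z)$ as reference, gives $I(S;h,y|F)\le Cn$.

Take a column $v(t)$ of $S(t)$ and a column $v'(t)$ of $S'(t)$. Choose $\psi(t)\in\{\pm1,\pm\mathrm i\}$ with $\operatorname{Re}(\psi v'^Hv)\ge|v'^Hv|/\sqrt2$. The side information $U=(h,y,S',\psi)$ satisfies $I(S;U|F)\le Cn$. Conditioning on $(F,U)$ and using hypothesis 3 gives $\sum_t\mathrm E|v'(t)^Hv(t)|\le kn\sqrt{2B\eta}$. Hence the quantities
$$\epsilon_t=\mathrm E\Big[\|S(t)^HS(t)/k-\Sigma_t\|+\|S(t)^HS'(t)\|/k\ \Big|\ \mathcal P_t\Big]$$
satisfy $\sum_t\mathrm E\epsilon_t\le C\sqrt\eta\,n$.

*One time instant.* Fix $t$ and a value of $\mathcal P_t$, and drop the time index from the matrices. Let $\tilde P$ be the conditional law of $(S,h,z)$. Let $P$ have the same $S$-marginal, with $(h,z)$ independent of $S$ and having its unconditional Gaussian law. Put $\chi_t=D(\tilde P\|P)$. The chain rule gives $\sum_t\mathrm E\chi_t\le I(h,z;S,F)\le\eta n$.

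Under $P$, let $p_h$ be the density of $y$ given $h$, and let $\bar p=\mathrm E_hp_h$. Let $\phi$ be the target Gaussian density. Since $\bar p$ is a mixture of Gaussian densities with row covariances $S^HS/k+\Xi$, we have $\int|\bar p-\phi|\le C\epsilon_t$. Gaussian integration gives
$$\mathrm E_h\!\int(p_h-\bar p)^2=\pi^{-dq}\,\mathrm E\Big[\det\Big(2\Xi+\tfrac{(S-S')^H(S-S')}k\Big)^{-d}-\det\Big(2\Xi+\tfrac{S^HS+S'^HS'}k\Big)^{-d}\Big]\le C\epsilon_t .$$
The second moment of $y$ is bounded. Splitting the integral at a large radius therefore shows that $\mathrm E_h\int|p_h-\phi|\to0$ as $\epsilon_t\to0$, uniformly. Thus $\Lambda=p_h(y)/\phi(y)$ tends to $1$ in $P$-probability.

Also $\Lambda\le Ce^{\|y\|^2/\delta}$, so $\mathrm E_P\Lambda^{2\gamma}\le C$ for $\gamma=\delta/(4B+4)$. By uniform integrability, $\ln\mathrm E_P\Lambda^\gamma\le\omega_1(\epsilon_t)$, where $\omega_1$ is bounded and tends to zero at the origin. Data processing and (T5) now give
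$$D(\tilde P_{h,y}\|P_h\otimes\phi)\le\chi_t+\mathrm E_{\tilde P}\ln\Lambda\le\chi_t+\frac{\chi_t+\omega_1(\epsilon_t)}\gamma .\tag{12}$$

*Summation.* Sum the expectation of (12) over $t$. By the chain rule, the left side dominates the divergence in the lemma. By Markov's inequality, the right side is at most $\omega(\eta)n$. ∎

## Appendix B. Proof of Theorem 1

Theorem 2 gives $\liminf C_k/k\ge R_1$, so only the converse is needed. We first state a theorem about one hop.

All objects below form sequences indexed by $k$, with an arbitrary blocklength $n=n(k)$. A *label* is a discrete random variable with entropy $O(n)$, the constant being independent of $k$. A label may depend in any way on all other variables. By (T1), it changes mutual informations by $O(n)=o(kn)$.

A *hop* consists of the following.

- Random elements $(M,G,X)$, where $x(t)\in\mathbb C^{k'}$, $k'/k\to\alpha$ and $\sum_t\mathrm E\|x(t)\|^2\le nk'P$.
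- Relays $j=1,\dots,\ell$, with $d\ell/k\to\beta$. Relay $j$ has fading $h_j$ and noise $z_j$ as in (1), and private randomness $\xi_j$. All these are mutually independent and independent of $(M,G,X)$. Put $\zeta_j=(h_j,z_j,\xi_j)$ and $y_j(t)=h_j(t)x(t)+z_j(t)$.
- A label $Q$, and outputs $V_j$ that are arbitrary functions of $(y_j,h_j,\xi_j,G,Q)$.

Put $O_j=(V_j,h_j)$. Omitting $j$ denotes the whole collection. Define
$$a=I(M;O|G,Q),\qquad\nu=I(X,z;V|M,G,h,Q).\tag{13}$$
These measure the message and the noise carried by the outputs.

A *probe* of $X$ consists of a label $Q'$ and observations
$$W_b(t)=\sqrt{\Delta_{b,t}}\,x(t)+w_b(t),\qquad b=1,\dots,K.$$
The gains $\Delta_{b,t}\ge0$ are functions of $Q'$. The noises are standard and independent of the original probability space, but $Q'$ may depend on them. Put $a_W=I(M;W|G,Q')$ and $\nu_W=I(X;W|M,G,Q')$.

**Theorem 3.** *Let $A\in\mathbb R$ and $\mu,\lambda\ge0$ satisfy (11). For every hop and every $\varepsilon>0$, there is a probe of $X$ such that, for all large $k$,*
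$$a_W\ge a-\varepsilon kn,\tag{14}$$
$$a+\nu_W\le(A+\mu P+\varepsilon)kn+\lambda(\nu-\nu_W).\tag{15}$$
*When $\lambda=0$, terms multiplied by $\lambda$ are omitted.*

The proof has five steps. The first four prove Theorem 3.

1. Reduce to a bounded input that weak side information cannot predict.
2. Compute the information supplied by one relay.
3. Exchange the relays for Gaussian observations.
4. Make two choices of the gains.
5. Iterate from the destination back to the source.

In the first four steps we rescale so that $k'=k$ and $\alpha=1$.

### First Step: reduce to a bounded, unpredictable input

Fix a large $B_0$ and let $\mathcal T=\{t:\|x(t)\|^2>B_0k\}$. Let $X^\circ$ be $X$ with the times in $\mathcal T$ set to zero. Let
$$\Gamma=\big(\mathcal T,\ (y(t),h(t))_{t\in\mathcal T},\ \Pi\big),$$
where $\Pi$ consists of at most $k^{1/4}$ independent Gaussian observations of $X^\circ$, each at SNR $k^{-1/2}$. Choose their number so that one more would reduce the normalized MMSE of $X^\circ$ given $(G,\Gamma)$ by at most $B_0/\lfloor k^{1/4}\rfloor$.

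Since $\mathrm E|\mathcal T|\le nP/B_0$, (T2) with Gaussian references gives
$$I(\Gamma;X,M,G)\le n\ln2+d\ell n\frac P{B_0}\ln(1+B_0)+B_0k^{3/4}n\le\varepsilon kn,$$
provided first $B_0$ and then $k$ are large.

Form a new hop with $\tilde G=(G,\Gamma)$ and $\tilde X=X^\circ-\mathrm E[X^\circ|\tilde G]$, replacing the fading and noise at the times in $\mathcal T$ by fresh copies. The independence and power assumptions still hold. The original $(y_j,h_j)$ can be recovered from the new ones and $\tilde G$, so we keep the same $V_j$.

The chain rule gives $\tilde a\ge a-\varepsilon kn-O(n)$. It also gives $\tilde\nu\le\nu$, because $\Gamma$ is a function of $(X,z,h)$ and independent noise.

Given a probe of $\tilde X$, add $\sqrt{\Delta_{b,t}}\,\mathrm E[x^\circ(t)|\tilde G]$ to its observations and adjoin $\mathcal T$ to its label. The result is a probe of $X$ with zero gains on $\mathcal T$. Given $\tilde X$, it depends on $X$ only through the label. By (T1), removing $\Gamma$ from the conditioning costs at most $\varepsilon kn+O(n)$. Hence
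$$a_W\ge\tilde a_W-\varepsilon kn-O(n),\qquad\nu_W\le\tilde\nu_W+\varepsilon kn+O(n).$$

It is therefore enough to treat the new hop. Dropping tildes and using Lemma 2, we may assume that $\|x(t)\|^2\le Bk$ for a fixed $B$, and that for every fixed $C$,
$$\sup\big\{\|\mathrm E[X|G,U]\|_*:\ I(X;U|G)\le Cn\big\}\longrightarrow0.\tag{16}$$

### Second Step: compute the information supplied by one relay

Consider one relay and drop the index $j$. Let $p\in[0,B]^n$ be a function of $Q$ with $|\,\|x(t)\|^2/k-p_t|\le\eta$. Assume that

- **(H0)** $\|\mathrm E[X|G,Q,U]\|_*^2\le\eta$ whenever $I(X;U|G,Q)\le n/\eta$.

Let $F$ be a random element that determines $(G,Q)$, and put $\hat X=\mathrm E[X|F]$. Let $m\in\prod_t[0,p_t]$ be a function of $Q$. Call $(F,m)$ *admissible* if

- **(H1)** $I(\zeta;X,F)\le\eta n$;
- **(H2)** $\|\mathrm E[X|F,U]-\hat X\|_*^2\le\eta$ whenever $I(X;U|F)\le n/\eta$;
- **(H3)** $\sum_t\mathrm E\big|\,\|x(t)-\hat x(t)\|^2/k-m_t\big|\le\eta n$.

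**Proposition 1.** *There are numbers $\theta_t\in[0,1]$ and functions $J_t:\prod_s[0,p_s]\to[0,1]$, all determined by $Q$, with the following properties. Each $J_t$ is nonincreasing in every coordinate, and $m_tJ_t(m)\le\ln(1+\theta_tm_t)$. For every admissible pair,*
$$\Big|I(X;O|F)-d\,\mathrm E\sum_tm_tJ_t(m)\Big|\le\omega(\eta)n.\tag{17}$$
*If $F$ determines $X$ and $(F,0)$ is admissible, then*
$$I(y;V|F,h)\ge d\,\mathrm E\sum_tu(\theta_t)-\omega(\eta)n.\tag{18}$$
*Here $\omega$ depends only on $B,d$, and $\omega(\eta)\to0$ as $\eta\to0$.*

The important point is that the same $J$ serves for every admissible $F$.

*Proof.* Fix $\delta\in(0,1]$. Call an error *negligible*, and write $\approx$, if it is at most $(C\delta+\omega_\delta(\eta))n$, where $C$ depends only on $B,d$ and $\omega_\delta(\eta)\to0$ as $\eta\to0$. Letting $\delta\to0$ slowly with $\eta$ then gives the stated bounds.

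Put $\mathcal A=(V,h,G,Q)$. With independent standard noise $w$, define
$$y^m(t)=\sqrt{s_t(m)}\,y(t)+w(t),\qquad s_t(m)=\frac1{1+m_t}-\frac1{1+p_t}.$$

*(a) Gaussian approximations.* Apply Lemma 4 to $S=X-\hat X$, conditionally on $F$:
$$\mathrm E\,D\Big(P_{y|F,h}\,\Big\|\,\bigotimes_t\mathcal{CN}\big(h(t)\hat x(t),(1+m_t)\mathbf I\big)\Big)\approx0.\tag{19}$$
By (T4), the normalized second moments match up to a negligible error. So $\mathcal H(y|F,h)\approx d\,\mathrm E\sum_t\ln(\pi e(1+m_t))$. By (H1), $\mathcal H(y|X,F,h)\approx dn\ln(\pi e)$. Hence
$$I(X;y|F,h)\approx d\,\mathrm E\sum_t\ln(1+m_t).\tag{20}$$

Next let $v'(t)=h(t)\hat x(t)+\sqrt\delta\,w'(t)$, with fresh standard noise. We apply Lemma 4 to $S(t)=[x(t),\hat x(t)]$, conditionally on $(G,Q)$, with $\Xi=\operatorname{diag}(1,\delta)$ and
$$\Sigma_t=\begin{pmatrix}p_t&p_t-m_t\\p_t-m_t&p_t-m_t\end{pmatrix}.$$
Its hypotheses hold with $\eta$ replaced by $O(\sqrt\eta)$, for the following reasons.

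- Hypothesis 1 follows from (H1).
- For hypothesis 2, apply (H2) with $U$ equal to the phases of $\hat x(t)^H(x(t)-\hat x(t))$, quantized to four values. This gives $\sum_t\mathrm E|\hat x(t)^H(x(t)-\hat x(t))|\le kn\sqrt{2B\eta}$. Now use (H3).
- Hypothesis 3 for the first column is (H0). For the second column, resample $U$ from its law given $(\hat X,G,Q)$, obtaining $U'$. Then $I(X;U'|G,Q)\le I(\hat X;U|G,Q)$ and $\mathrm E[X|G,Q,U']=\mathrm E[\hat X|G,Q,U']$, so (H0) applies again.

Thus, given $(h,G,Q)$, the pair $(y,v')$ is at negligible divergence from the corresponding Gaussian law. Under that law, $v'(t)$ given $y$ is $\mathcal{CN}(\varrho_ty(t),(q_t+\delta)\mathbf I)$, where
$$\varrho_t=\frac{p_t-m_t}{1+p_t},\qquad q_t=\varrho_t(1+m_t).$$

*(b) Knowing $F$ is equivalent to knowing $y^m$.* We claim that
$$I(F;y|\mathcal A)\approx I(y^m;y|\mathcal A).\tag{21}$$
Let $v=v'+\sqrt\delta\,w''$, with another fresh standard noise. Since $v$ is a noisy function of $(F,h)$,
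$$I(F;y|\mathcal A)=I(v;y|\mathcal A)+I(F;y|v,\mathcal A).$$
The output $V$ is a function of $(y,\xi,h,G,Q)$. By (H1), the last term is therefore at most $I(F;y|v,h,G,Q)+\eta n$. This is negligible by (19) and (T2), using the reference $\bigotimes_t\mathcal{CN}(v(t),(1+m_t)\mathbf I)$. The change of mean costs at most $2\delta dn$.

Also $I(v';V|y,h,G,Q)\le\eta n$ by (H1). By (a), the law of $v'$ given $(y,\mathcal A)$ is then at negligible divergence from $\bigotimes_t\mathcal{CN}(\varrho_ty(t),(q_t+\delta)\mathbf I)$. Couple the two by (T4). For fixed $\delta$, their mean-square distance divided by $n$ tends to zero with $\eta$.

Apply Lemma 3 to both terms of $I(v;y|\mathcal A)=\mathcal H(v|\mathcal A)-\mathcal H(v|y,\mathcal A)$. Up to a negligible error, this replaces $v$ by an exact Gaussian observation of $y$ with SNRs $\varrho_t^2/(q_t+2\delta)$. These differ from $s_t(m)=\varrho_t/(1+m_t)$ by at most $2\delta$. Since $\mathrm E\|y\|^2\le(1+B)dn$, (T3) gives (21).

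*(c) An integral formula.* By (H1), both $I(X;h|F)$ and $I(X;V|y,F,h)$ are at most $\eta n$. Therefore
$$I(X;O|F)\approx I(X;y|F,h)-I(X,F;y|\mathcal A)+I(F;y|\mathcal A).$$
The pair $((X,F),0)$ is also admissible, so (21) applies to both of the last two terms. Define
$$e_t(m)=\frac1d\,\mathrm E\Big[\big\|y(t)-\mathrm E[y(t)|y^m,\mathcal A]\big\|^2\,\Big|\,Q\Big],\qquad\jmath_t(m)=\frac1{1+m_t}-\frac{e_t(m)}{(1+m_t)^2}.$$
Using (20), (21), and (T3) along the segment from $0$ to $m$, we obtain
$$I(X;O|F)\approx d\,\mathrm E\sum_tm_t\int_0^1\jmath_t(\varsigma m)\,d\varsigma.\tag{22}$$

Estimate $y(t)$ linearly from $y^m(t)$, as if its entries had variance $1+p_t$. This shows that
$$\jmath_t(m)^-\le\Big(\frac{\mathrm E[\|y(t)\|^2|Q]}{d(1+p_t)}-1\Big)^+.$$
By (a) and (T4), the expected sum of these bounds is negligible. So (17) holds with
$$J_t(m)=\int_0^1\jmath_t(\varsigma m)^+\,d\varsigma.$$

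*(d) Monotonicity.* If $m'\le m$ coordinatewise, then $y^{m'}$ is equivalent to $y^m$ together with independent observations at SNRs $s_t(m')-s_t(m)$. A linear correction of the previous estimate gives
$$1/e_t(m')\ge1/e_t(m)+s_t(m')-s_t(m).$$
Hence $g_t(m)=1/e_t(m)-1/(1+m_t)$ is nonincreasing in every coordinate. With the conventions $1/0=\infty$ and $1/\infty=0$,
$$\jmath_t(m)^+=\frac1{1/g_t(m)^++1+m_t}.$$
So $\jmath_t^+$ and $J_t$ are nonincreasing and take values in $[0,1]$. Put $\theta_t=\jmath_t(0)^+=(1-e_t(0))^+$. Then $\jmath_t(m)^+\le\theta_t/(1+\theta_tm_t)$, and integration gives $m_tJ_t(m)\le\ln(1+\theta_tm_t)$.

*(e) The noise bound.* If $F$ determines $X$, then $\mathcal H(y|F,h)\approx dn\ln(\pi e)$. We may assume that the left side of (18) is finite. By (21),
$$\mathcal H(y|F,\mathcal A)\approx\mathcal H(y|y^0,\mathcal A)\le d\,\mathrm E\sum_t\ln(\pi e\,e_t(0)).$$
Finally, $-\ln e_t(0)\ge u(\theta_t)-\jmath_t(0)^-$. This proves (18). ∎

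### Third Step: exchange the relays for Gaussian observations

Given a small $\varepsilon$, choose constants in the following order:

1. $\eta\le\varepsilon$ with $\omega(\eta)\le\varepsilon$;
2. $\eta_1$, a sufficiently small multiple of $\eta^2$;
3. an integer $L\ge B/(\varepsilon\eta_1)$, and $\sigma=\varepsilon4^{-L}$;
4. an integer $K$, a sufficiently large multiple of $1/(\eta_1\sigma)$.

Then let $k\to\infty$. Constants in $O(n)$ may depend on all these choices. Other implied constants depend only on $B,\beta,d,\lambda$.

Let $\Pi_l$ consist of the first $2^l$ terms of a sequence of Gaussian observations of $X$, each at SNR $\sigma$. Their noises are independent of everything else, including all labels constructed below. For $l\le2L$, the information they supply is $O(\varepsilon kn)$.

Split the relays into $K$ batches $\mathcal B_1,\dots,\mathcal B_K$ of nearly equal size, and set $Q_0=Q$. Round $b$ enlarges the label to $Q_b$, removes batch $b$, and adds an observation $W_b$.

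**Construction of round $b$.** Let $O_{>b}$ denote the outputs of the later batches, and put $T=(G,Q_{b-1},O_{>b},W_1,\dots,W_{b-1})$. Define the increasing family
$$F_l=(T,\Pi_l)\quad(0\le l<L),\qquad F_l=(T,M,\Pi_l)\quad(L\le l\le2L),$$
and let $\hat X_l=\mathrm E[X|F_l]$.

Call $l<2L$ *good* if $\operatorname{mmse}(F_l)-\operatorname{mmse}(F_{l+1})\le\eta_1$. At most $B/\eta_1\le\varepsilon L$ indices are bad. For good $l$, Lemma 2 gives
$$\|\mathrm E[X|F_l,U]-\hat X_l\|_*^2\le2\eta_1\quad\text{whenever}\quad I(X;U|F_l)\le\eta_1\sigma kn.\tag{23}$$

Put $E_{l,t}=\|x(t)-\hat x_l(t)\|^2/k$ and $\bar E_{l,t}=\mathrm E[E_{l,t}|X,M,T]$, with the convention $\hat X_{-1}=0$. Let $m_{l,t}$ be $\min_{-1\le l'\le l}\bar E_{l',t}$, rounded down to a multiple of $\eta_1$. Put $p=m_{-1}$, which is the same in every round. Coordinatewise,
$$p\ge m_0\ge m_1\ge\dots\ge m_{2L-1}\ge0.$$
Let $Q_b=(Q_{b-1},p,m_0,\dots,m_{2L-1})$. This is a label, and it is a function of $(X,M,T)$.

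Finally, choose any gains $\Delta_{b,t}\in[0,d|\mathcal B_b|/k]$ that are functions of $Q_b$, and generate $W_b$ with fresh noise.

**The label records the errors.** For good $l$ we claim that
$$\sum_t\mathrm E|E_{l,t}-m_{l,t}|=O(\sqrt{\eta_1}\,n).\tag{24}$$
Given $(X,M,T)$, the two halves of $\Pi_{l+1}$ produce two independent copies of $\hat X_l$. Each is within $\sqrt{\eta_1}$ of $\hat X_{l+1}$ in $\|\cdot\|_*$. Hence $\sum_t\mathrm E|E_{l,t}-\bar E_{l,t}|=O(\sqrt{\eta_1}\,n)$.

Now let $U$ list, for each $t$, an index $l'(t)\le l$ minimizing $\bar E_{l',t}$. It is a function of $(X,M,T)$ with entropy $O(n)$. The estimate $\hat x_{l'(t)}(t)$ is a function of $(F_l,U)$, and its mean normalized error is $\mathrm E\min_{l'\le l}\bar E_{l',t}$. By (23),
$$\sum_t\mathrm E\big(\bar E_{l,t}-\min_{l'\le l}\bar E_{l',t}\big)\le2\eta_1n.$$
This proves (24).

**Information in the batch.** Let $\mathcal J$ be a set of relays, and let $F$ determine $(G,Q)$. Applying (T2) to $(y_j,h_j,\xi_j)_{j\in\mathcal J}$, with the law of $\zeta_{\mathcal J}$ as reference, gives
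$$I(X;O_{\mathcal J}|F)\le I(\zeta_{\mathcal J};X,F)+Bdn|\mathcal J|.\tag{25}$$
The pair $(X,F_l)$ is a function of $Q_b$ and of variables independent of $\zeta_{\mathcal B_b}$. Hence
$$I(X;Q_b,O_{\mathcal B_b}|F_l)=O(kn/K)+O(n).$$
The same bound holds for $I(X;Q_b,W_b|F_l)$. By the choice of $K$, both are at most $\eta_1\sigma kn/2$ for large $k$.

For $j\in\mathcal B_b$, let $\Omega_j$ consist of $(X,M,G)$, the noises of $\Pi_{2L}$ and of $W_1,\dots,W_{b-1}$, and all $\zeta_{j'}$ with $j'\notin\mathcal B_b$ or $j'<j$. Then $\zeta_j$ is independent of $\Omega_j$, and
$$\sum_{j\in\mathcal B_b}I(\zeta_j;Q_b|\Omega_j)\le\mathcal H(Q_b)=O(n).$$
Call $j$ *exceptional* if its term exceeds $\eta n$. The number of exceptional relays is bounded independently of $k$. For them, set $J_{j,t}=\theta_{j,t}=0$. For the others, take $J_{j,t}$ and $\theta_{j,t}$ from Proposition 1 with label $Q_b$. Condition (H0) holds by (16).

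Let $l$ be good, let $j$ be nonexceptional, and put $F=(F_l,Q_b,(O_{j'})_{j'\in\mathcal B_b,\,j'<j})$. Then $(F,m_l)$ is admissible:

- (H1) holds because $(X,F)$ is a function of $(Q_b,\Omega_j)$;
- (H2) follows from (23) and the orthogonality of conditional expectations;
- (H3) follows from (23) and (24).

Sum (17) over the batch, using (25) for the exceptional relays:
$$I(X;O_{\mathcal B_b}|F_l,Q_b)=d\,\mathrm E\sum_t\sum_{j\in\mathcal B_b}m_{l,t}J_{j,t}(m_l)+O(\varepsilon kn/K).\tag{26}$$

**Information in the Gaussian observation.** Raise the gains linearly from $0$ to $\Delta_{b,t}$ and apply (T3). By (23), the conditional mean stays within $\sqrt{2\eta_1}$ of $\hat X_l$. With (24), this gives, for good $l$,
$$I(X;W_b|F_l,Q_b)=k\,\mathrm E\sum_tm_{l,t}\Delta_{b,t}+O(\varepsilon kn/K).\tag{27}$$
For bad $l$, both (26) and (27) hold with error $O(kn/K)$.

**Telescoping.** Consider $I(X;Q_b,O_{>b},W_1,\dots,W_b,\Pi_l|G)$, with $M$ added to the conditioning when $l\ge L$. In round $b$, it changes by the left side of (27) minus that of (26), up to $O(n)$.

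Write $m^b_l$ for the vector $m_l$ of round $b$. Put $Q'=Q_K$ and
$$S_l=\sum_b\mathrm E\sum_tm^b_{l,t}\Big(k\Delta_{b,t}-d\sum_{j\in\mathcal B_b}J_{j,t}(m^b_l)\Big).$$
Summing over rounds, averaging over $l$, and removing $\Pi_l$ yields
$$I(X;W|G,Q')-I(X;O|G,Q)=\frac1L\sum_{l=0}^{L-1}S_l+O(\varepsilon kn),\tag{28}$$
$$I(X;W|M,G,Q')-I(X;O|M,G,Q)=\frac1L\sum_{l=L}^{2L-1}S_l+O(\varepsilon kn).\tag{29}$$

### Fourth Step: make two choices of the gains

**First choice: the probe.** Take
$$\Delta_{b,t}=\frac dk\sum_{j\in\mathcal B_b}J_{j,t}(m^b_L).$$
By the monotonicity of $J$, we have $S_l\ge0$ for $l<L$ and $S_l\le0$ for $l\ge L$. Up to $O(n)$,
$$a=I(X;O|G,Q)-I(X;O|M,G,Q),$$
and similarly for $a_W$. Hence (28) and (29) give
$$a_W\ge a-O(\varepsilon kn),\qquad\nu_W\le I(X;O|M,G,Q)+O(\varepsilon kn).\tag{30}$$
This is the probe of Theorem 3.

Let $r=I(z;V|X,M,G,h,Q)$. The chain rule gives $\nu\ge I(X;O|M,G,Q)+r-O(n)$. By (30),
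$$r\le\nu-\nu_W+O(\varepsilon kn),\qquad a+\nu_W\le I(X;O|G,Q)+O(\varepsilon kn).$$
It remains to prove that
$$I(X;O|G,Q)\le(A+\mu P)kn+\lambda r+O(\varepsilon kn).\tag{31}$$
This inequality does not involve the probe, so we may run the construction again with other gains.

**Second choice: proof of (31).** For $p\ge0$, let $\theta^*$ maximize $c(p\theta)-\lambda\beta u(\theta)$ on $[0,1]$. Let $w(p)$ be the minimizer in (3) at $s=p\theta^*$. The concave function $\theta\mapsto\beta\ln(1+p\theta w(p))-\lambda\beta u(\theta)$ has the same derivative at $\theta^*$ as the function just maximized, so it too is maximal there. By (11), for every $\theta$,
$$\beta\big[\ln(1+p\theta w(p))-\lambda u(\theta)\big]+w(p)-1-\ln w(p)\le A+\mu p.\tag{32}$$
For $p\le B$, the maximum of the bracket lies in $[0,\ln(1+B)]$.

Put $w_t=w(p_t)$ and $m_t^*=p_tw_t$, and choose
$$\Delta_{b,t}=\frac dk\sum_{j\in\mathcal B_b}\frac{\theta_{j,t}}{1+\theta_{j,t}m_t^*},\qquad\gamma_t=\sum_b\Delta_{b,t}.$$
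The function $m\mapsto\ln(1+\theta m)-m\theta/(1+\theta m_t^*)$ is maximal at $m_t^*$. So (28) and the bound $m_tJ_t(m)\le\ln(1+\theta_tm_t)$ give
$$I(X;O|G,Q)\le I(X;W|G,Q')+\mathrm E\sum_t\Big[d\sum_j\ln(1+\theta_{j,t}m_t^*)-k\gamma_tm_t^*\Big]+O(\varepsilon kn).\tag{33}$$

To bound the first term, apply (T2). As reference, take the law $W$ would have with independent inputs $\mathcal{CN}(0,p_t\mathbf I)$ and independent noise. With $\tilde w(t)=\sum_b\sqrt{\Delta_{b,t}/\gamma_t}\,w_b(t)$, and omitting times where $\gamma_t=0$,
$$I(X;W|G,Q')\le\mathcal H(Q')+\mathrm E\sum_t\Big[k\ln(1+\gamma_tp_t)+\frac{\|\sqrt{\gamma_t}x(t)+\tilde w(t)\|^2}{1+\gamma_tp_t}-\|\tilde w(t)\|^2\Big].$$
If the noise were independent of $(X,Q')$, the last two terms would contribute
$$\mathrm E\sum_t\frac{\gamma_t(\|x(t)\|^2-kp_t)}{1+\gamma_tp_t}=O(\eta_1kn).$$
By (T4), the actual noise is within mean-square distance $\mathcal H(Q')=O(n)$ of such a noise. The $\gamma_t$ are bounded, so the correction is $o(kn)$.

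Now use $\ln(1+\gamma_tp_t)\le\gamma_tm_t^*+w_t-1-\ln w_t$. The terms $k\gamma_tm_t^*$ cancel in (33). From (32), $d\ell/k\to\beta$ and $\mathrm E\sum_tp_t\le nP$, we obtain
$$I(X;O|G,Q)\le(A+\mu P)kn+\lambda d\,\mathrm E\sum_{j,t}u(\theta_{j,t})+O(\varepsilon kn).$$

Finally, let $b(j)$ be the batch of relay $j$. The $z_j$ are independent given $(X,M,G)$. Therefore
$$\begin{aligned}r&\ge I(z;O,Q'|X,M,G)-O(n)\\&\ge\sum_jI(y_j;V_j|X,M,G,Q_{b(j)},h_j)-O(n)\\&\ge d\,\mathrm E\sum_{j,t}u(\theta_{j,t})-O(\varepsilon kn).\end{aligned}$$
The last line applies (18), with $F=(X,M,G,Q_{b(j)})$, to each nonexceptional relay. This proves (31), and Theorem 3 follows after rescaling $\varepsilon$. ∎

### Fifth Step: iterate from the destination to the source

By Fano's inequality, for each $k$ there is a code with $I(M;Y_N|H_1,\dots,H_N)\ge n(C_k-1)$. Fix $\varepsilon>0$ and put $R=(C_k-1)/k-N\varepsilon$.

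We construct probes of $X_{N-1},\dots,X_0$ in turn. For the probe of $X_i$ we take $G=(H_1,\dots,H_i)$ and write $\nu_W=kn\nu_i$.

For the last hop, treat each destination antenna as a relay with $V_j=y_j$, and use a constant label. Apply Theorem 3 with $\lambda=0$, taking for $A+\mu p$ the tangent to $c_N$ at $P_N$. This gives a probe of $X_{N-1}$ with
$$R+\nu_{N-1}\le R_N+\varepsilon.\tag{34}$$

Suppose a probe $(W,Q')$ of $X_i$ has been constructed, with $i\ge1$. Let $V_j$ consist of the coordinates of $W$ belonging to relay $j$ of level $i$. Include the corresponding probe noises in $\xi_j$. By $\mathbf A_r$, each $V_j$ is a function of $(y_j,h_j,\xi_j,H_1,\dots,H_{i-1},Q')$. We thus have a hop with input $X_{i-1}$ and label $Q'$. Its parameters (13) satisfy
$$a\ge a_W,\qquad\nu\le\nu_W+\mathcal H(Q').$$
The second inequality holds because the probe noises are independent of the network, and $W$ is a function of these noises, $X_i$ and $Q'$.

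Apply Theorem 3 with the plane of Lemma 1 at $(P_i,R_{i+1}-R_i)$, and call its slope in $r$ $\lambda_i$. By (14), $a\ge knR$ at every hop. By (15), for large $k$,
$$R+\nu_{i-1}\le R_i+\lambda_i\big(\nu_i-\nu_{i-1}-(R_{i+1}-R_i)\big)+2\varepsilon.\tag{35}$$

Put $\delta_i=R+\nu_{i-1}-R_i$. Then (34) and (35) read
$$\delta_N\le\varepsilon,\qquad(1+\lambda_i)\delta_i\le\lambda_i\delta_{i+1}+2\varepsilon.$$
Hence $\delta_1\le2N\varepsilon$. Since $\nu_0\ge0$, we conclude that $\limsup C_k/k\le R_1+3N\varepsilon$. Letting $\varepsilon\to0$ completes the proof of Theorem 1. ∎

## Appendix C. Proof of Theorem 2

Treat every relay antenna as a separate node. Include the channel matrices in the destination output $Y_{\rm D}$, as in [6]. Let $T$ be a time-sharing variable that specifies the active hops. For independent inputs and separate test channels given $T$, noisy network coding [5] achieves every rate below
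$$\min_{\mathcal S}\Big\{I\big(X_{\mathcal S};\hat Y_{\mathcal S^c},Y_{\rm D}\,\big|\,X_{\mathcal S^c},T\big)-I\big(Y_{\mathcal S};\hat Y_{\mathcal S}\,\big|\,X_{\mathcal S},X_{\mathcal S^c},\hat Y_{\mathcal S^c},Y_{\rm D},T\big)\Big\}.$$
The minimum is over sets of nodes containing the source but not the destination. Let $f_i$ be the fraction of level $i$ that lies in $\mathcal S$, so $f_0=1$ and $f_N=0$.

**Step 1: the second term.** By (6), it equals
$$\sum_{i=1}^{N-1}f_ik_i\tau_iu(\theta_i)=k\sum_{i=1}^{N-1}f_i(R_{i+1}-R_i)+o(k).$$

**Step 2: the first term.** It is the sum over hops of
$$\tau_i\,\mathrm E\ln\det\Big(\mathbf I+\frac{P_i\theta_i}{\tau_i}H_{i,\mathcal S}H_{i,\mathcal S}^H\Big),$$
where $H_{i,\mathcal S}$ is the submatrix of $H_i(t)$ that crosses the cut. For the full matrix, this expression is $kR_i+o(k)$.

By submodularity of the log-determinant and symmetry, it is concave separately in the number of rows and in the number of columns. It vanishes when either number is zero. It is therefore at least $f_{i-1}(1-f_i)(kR_i+o(k))$.

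**Step 3: summation.** Since $f_{i-1}(1-f_i)\ge f_{i-1}-f_i$, every cut has value at least
$$k\sum_{i=1}^N(f_{i-1}-f_i)R_i-k\sum_{i=1}^{N-1}f_i(R_{i+1}-R_i)-o(k)=kR_1-o(k),$$
uniformly in $\mathcal S$. ∎

Step 2 with $\tau_i=\theta_i=1$ also shows that the cut-set bound is at least $k\min_ic_i(P_i)-o(k)$. The cuts between consecutive levels give the reverse inequality.
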